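\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\D}{\Delta}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\fjn}{\mathrm{fjn}}
\newcommand{\FJN}{\mathrm{FJN}}
\newcommand{\fpt}{\mathrm{fpt}}
\newcommand{\up}[1]{\lceil #1 \rceil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
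\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the ACC for $F$-pure thresholds]{A short proof of the ascending chain condition for $F$-pure thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sato's theorem that the $F$-jumping numbers with respect to a fixed $\m$-primary ideal, and in particular the $F$-pure thresholds on a fixed strongly $F$-regular germ of index prime to $p$, satisfy the ascending chain condition.
The proof turns a strictly increasing sequence of thresholds into a strictly increasing chain of ideals in a Noetherian ring.
It needs no assumption on the test ideal of the germ, and it allows the germ to vary with bounded embedding dimension and index.
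\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Over a field of characteristic zero, there is no strictly increasing sequence of log canonical thresholds in a fixed dimension.
This was predicted by Shokurov (\cite{Sho}).
It was proved for varieties with bounded singularities by de Fernex, Ein and Musta\c{t}\u{a} (\cite{dFEM}, \cite{dFEM2}), and in general by Hacon, M\textsuperscript{c}Kernan and Xu (\cite{HMX}).

This paper concerns the corresponding statement in characteristic $p>0$.
By a \emph{pair} $(R,\D)$ we mean an $F$-finite Noetherian normal local ring $(R,\m)$ of characteristic $p$ together with an effective $\Q$-Weil divisor $\D$ on $X=\Spec R$.
A proper ideal $\fa$ determines a decreasing family of test ideals $\tau(R,\D,\fa^s)$, and for an $\m$-primary ideal $I$ one sets
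\[
\fjn^I(R,\D;\fa):=\inf\{s\ge 0 \mid \tau(R,\D,\fa^s)\subseteq I\}.
\]
If the pair is strongly $F$-regular, meaning that $\tau(R,\D)=R$, then $\fjn^{\m}(R,\D;\fa)$ is the \emph{$F$-pure threshold} $\fpt(R,\D;\fa)$.

Blickle, Musta\c{t}\u{a} and Smith conjectured the ascending chain condition for $F$-pure thresholds of principal ideals in regular local rings of fixed dimension and characteristic (\cite[Conjecture 4.4]{BMS}).
Sato deduced their conjecture from the following theorem, which is the main result of \cite{Sat1}.

\begin{mainthm}[Sato]
Let $(R,\D)$ be a pair for which $K_X+\D$ is $\Q$-Cartier of index prime to $p$, and let $I$ be an $\m$-primary ideal.
If $\tau(R,\D)$ is $\m$-primary or equal to $R$, then
\[
\FJN^I(R,\D):=\{\fjn^I(R,\D;\fa)\mid \fa\subsetneq R \textup{ is an ideal}\}
\]
satisfies the ascending chain condition.
In particular, so does the set of all $F$-pure thresholds $\fpt(R,\D;\fa)$ when $(R,\D)$ is strongly $F$-regular.
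\end{mainthm}

Our purpose is to give a short proof of this theorem.
The proof makes no use of the hypothesis on $\tau(R,\D)$, nor of the fact that the pair is fixed, so it gives the following stronger statement.
We write $\emb(R)$ for the embedding dimension of $R$.

\begin{thm}\label{intro uniform}
Fix a prime $p$ and positive integers $d$, $e$ and $N$.
Consider the numbers $\fjn^I(R,\D;\fa)$, where
\begin{enumerate}
\item $(R,\D)$ is a pair of characteristic $p$ with $\emb(R)\le d$ and $(p^e-1)(K_X+\D)$ Cartier, and
\item $\fa$ and $I$ are proper ideals of $R$ with $\m^N\subseteq I$.
\end{enumerate}
The set of all these numbers satisfies the ascending chain condition.
\end{thm}

The only earlier proof of the Main Theorem that we know is the one in \cite{Sat1}.
The extension to sharply $F$-pure pairs in \cite{Sat2} takes the Main Theorem as an input; we recover that extension as well (Corollary \ref{sharp}).

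Given ideals $\fa_i$ whose thresholds $c_i$ increase to $t$, Sato forms a limit ideal in the catapower of $R$, which is a Noetherian quotient of the ultrapower.
This use of ultraproducts goes back to \cite{dFM} and \cite{BMS}, and we keep it.
His proof then has two parts.
The first identifies $t$ with the threshold of the limit ideal, so that $t$ is rational by a theorem of Schwede and Tucker (\cite{ST}).
It uses base change and a summation formula for test ideals, together with uniform bounds for denominators and stabilization exponents.
The second introduces a two-parameter family of approximate test ideals, and proves by a pair of quantitative inductions that their containment in $I$ is unaffected when a fixed power of $\m$ is added to $\fa_i$.

We replace each part by one observation.
The first is to take the limit of the whole filtration $T_{i,s}=\tau(R,\D,\fa_i^s)$.
Only two identities matter:
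\[
\phi(T_{i,qs})=T_{i,s} \qquad\textup{and}\qquad T_{i,s+1}=\fa_i T_{i,s}\quad (s\ge d),
\]
where $q=p^e$ and $\phi$ is the trace map of the pair.
Both pass to the limit, and they alone force the jumps of a filtration to be rational.
So we never need to know whether the limit filtration consists of test ideals.

The second is to let the exponent depend on $i$.
Since $t$ is rational, the two identities provide a power $Q$ of $q$ and an operation $\Psi$ on ideals which sends $T_{i,r-\epsilon}$ to $T_{i,r-\epsilon/Q}$, where $r=Qt$.
Put $\epsilon_i=\frac32(t-c_i)$, and let $J_n$ be the limit over $i$ of the ideals $T_{i,r-Q^n\epsilon_i}$.
Then
\[
J_0\subseteq J_1\subseteq J_2\subseteq\cdots \qquad\textup{and}\qquad \Psi(J_{n+1})=J_n.
\]
The jumps at the $c_i$ make the first inclusion strict, and $\Psi$ then makes every inclusion strict.
This is impossible in a Noetherian ring.

These two observations are the contribution of this paper; the supporting lemmas are adaptations of known arguments.
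Operations like $\Psi$ were used to study the jumping numbers of a single ideal in \cite{BMS}, \cite{KLZ} and \cite{BSTZ}, and they also occur in \cite{Sat1}.
Our proof of rationality follows the plan of \cite[Section 5]{BSTZ}, combining an argument of Gabber (\cite{Gab}, \cite{Bli}) with one of Katzman, Lyubeznik and Zhang (\cite{KLZ}).
We give both in full, so \cite{ST} is not needed.
Apart from textbook commutative algebra, the proof of Theorem \ref{intro uniform} quotes only the standard description of test ideals by trace maps (Proposition \ref{formula}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix a prime $p$ and positive integers $d$ and $e$, and we put $q:=p^e$.
All rings are commutative of characteristic $p$.

\subsection{Test ideals}

An additive map $\phi\colon R\to R$ is \emph{$q^{-1}$-linear} if $\phi(f^qg)=f\phi(g)$ for all $f,g\in R$.
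Such a map sends ideals to ideals, and its iterates satisfy
\begin{equation}\label{projection}
\phi^n(\fb^{[q^n]}J)=\fb\,\phi^n(J)
\end{equation}
for all ideals $\fb$ and $J$.
Here $\fb^{[q^n]}$ is generated by the $q^n$-th powers of the elements of $\fb$.

Let $(R,\D)$ be a pair.
For $\fa\ne0$, the \emph{test ideal} $\tau(R,\D,\fa^s)$ is the smallest non-zero ideal $J$ with $\psi(F^j_*(\fa^{\up{s(p^j-1)}}J))\subseteq J$ for all $j\ge0$ and all $\psi\in\Hom_R(F^j_*R(\up{(p^j-1)\D}),R)$.
It is written $\tau(R,\D)$ when $\fa=R$, and it is defined to be zero when $\fa=0$.

If $(q-1)(K_X+\D)$ is Cartier, then $\Hom_R(F^e_*R((q-1)\D),R)$ is free of rank one over $F^e_*R$.
A generator restricts to a $q^{-1}$-linear map $\phi_\D\colon R\to R$.
We use test ideals only through the following formula.

\begin{prop}[\textup{\cite[Lemma 3.21]{BSTZ}}]\label{formula}
Let $(R,\D)$ be a pair with $(q-1)(K_X+\D)$ Cartier.
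For every ideal $\fa$ and every real number $s>0$,
\[
\tau(R,\D,\fa^s)=\phi_\D^n\bigl(\fa^{\up{sq^n}}\,\tau(R,\D)\bigr)\qquad\textup{for all } n\gg0.
\]
\end{prop}

Taking $\fa=R$ and two consecutive values of $n$ gives $\phi_\D(\tau(R,\D))=\tau(R,\D)$.

The next lemma is the pigeonhole argument behind Skoda's theorem for test ideals (cf.\ \cite{HT}).
The bound $d$ in it does not depend on the number of generators of $\fa$.

\begin{lem}\label{Skoda}
Let $\fa$ be a proper ideal of a Noetherian local ring $(R,\m)$ of dimension at most $d$.
For every sufficiently large power $P$ of $p$ and every integer $l\ge dP$, we have $\fa^{l+P}=\fa^{[P]}\fa^l$.
\end{lem}

\begin{proof}
The equality can be checked after the faithfully flat extension $R\to R[x]_{\m R[x]}$, which preserves the dimension.
So we may assume that the residue field is infinite.
Then $\fa$ has a reduction generated by $d$ elements (\cite[Proposition 8.3.7 and Corollary 8.3.9]{HS}).
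That is, there are an ideal $\fb=(f_1,\dots,f_d)\subseteq\fa$ and an integer $\rho\ge0$ with $\fa^{j+\rho}=\fb^j\fa^\rho$ for all $j\ge0$.

Let $P\ge\rho$.
Then $l+P-\rho\ge dP$, so every monomial of degree $l+P-\rho$ in $f_1,\dots,f_d$ is divisible by some $f_j^P$.
Hence
\[
\fa^{l+P}=\fb^{l+P-\rho}\fa^\rho=\fb^{[P]}\fb^{l-\rho}\fa^\rho\subseteq\fa^{[P]}\fa^l\subseteq\fa^{l+P}.\qedhere
\]
\end{proof}

\subsection{Ultraproducts}

We recall Schoutens' cataproduct (\cite[Chapter 8]{Scho}) and prove the properties that we need; compare \cite[Section 2.2]{Sat1}.

Fix a non-principal ultrafilter $\U$ on $\N$.
A statement holds for \emph{almost all} $i$ if the set of $i$ for which it holds belongs to $\U$.
Let $(R_i,\m_i)_{i\in\N}$ be Noetherian local rings with $\emb(R_i)\le d$.
Their \emph{cataproduct} is $R_\#:=(\prod_iR_i)/\fz$, where
\[
\fz:=\{(f_i)\mid \textup{for every } n, \textup{ we have } f_i\in\m_i^n \textup{ for almost all } i\}.
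\]
We write $[f_i]$ for the class of $(f_i)$.
For ideals $J_i\subseteq R_i$, we write $[J_i]$ for the image of $\prod_iJ_i$ in $R_\#$.
If $J_i\subseteq J_i'$ for almost all $i$, then $[J_i]\subseteq[J_i']$.
In particular, $[J_i]$ makes sense as soon as $J_i$ is defined for all large $i$.

\begin{lem}\label{cata}
With this notation, the following hold.
\begin{enumerate}
\item $R_\#$ is a Noetherian local ring with maximal ideal $\m_\#:=[\m_i]$.
\item $[\fa_iJ_i]=[\fa_i][J_i]$ for all ideals $\fa_i,J_i\subseteq R_i$.
\item Any $q^{-1}$-linear maps $\phi_i\colon R_i\to R_i$ induce a $q^{-1}$-linear map $\phi_\#$ on $R_\#$, and $\phi_\#([J_i])=[\phi_i(J_i)]$.
\item Let $I_i\supseteq\m_i^N$ be ideals, with $N$ independent of $i$.
If $J_i\not\subseteq I_i$ for almost all $i$, then $[J_i]\not\subseteq[I_i]$.
\end{enumerate}
\end{lem}

\begin{proof}
If the $\fa_i$ have a bounded number of generators, then $\prod_i\fa_iJ_i=(\prod_i\fa_i)(\prod_iJ_i)$, so (2) holds in this case.
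In particular $\m_\#^n=[\m_i^n]$.
Thus $[f_i]\in\m_\#^n$ if and only if $f_i\in\m_i^n$ for almost all $i$.

(1) It follows that $\bigcap_n\m_\#^n=0$ and that the units of $R_\#$ are exactly the elements outside $\m_\#$.
The ring $R_\#$ is $\m_\#$-adically complete, because a series $\sum_n[f_{n,i}]$ with $f_{n,i}\in\m_i^n$ converges to $[\sum_{n\le i}f_{n,i}]$.
Since $\m_\#$ is generated by $d$ elements, the associated graded ring is Noetherian, and therefore so is $R_\#$ (\cite[Corollary 10.25]{AM}).

(2) Fix $n$.
The length of $R_i/\m_i^n$ is bounded independently of $i$.
So there are ideals $\fb_i\subseteq\fa_i$ with a bounded number of generators such that $\fa_i\subseteq\fb_i+\m_i^n$.
Then
\[
[\fa_iJ_i]\subseteq[\fb_iJ_i]+[\m_i^n]\subseteq[\fa_i][J_i]+\m_\#^n.
\]
As $n$ is arbitrary, Krull's intersection theorem gives $[\fa_iJ_i]\subseteq[\fa_i][J_i]$.
The other inclusion is clear.

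(3) We have $\m_i^{dq}\subseteq\m_i^{[q]}$, so $\phi_i(\m_i^{dqn})\subseteq\m_i^n$ by \eqref{projection}.
Hence $\prod_i\phi_i$ preserves $\fz$, and $\phi_\#([f_i]):=[\phi_i(f_i)]$ has the required properties.

(4) Choose $f_i\in J_i$ with $f_i\notin I_i$ for almost all $i$.
If $[f_i]\in[I_i]$, then $f_i\in I_i+\m_i^N=I_i$ for almost all $i$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Filtrations modeled on test ideals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we single out the properties of test ideals which survive in a cataproduct (Definition \ref{filtration}), and we construct the operation $\Psi$ (Lemma \ref{rescale}).

\begin{defn}\label{filtration}
A \emph{$(q,d)$-filtration} $(T_\bullet,\phi,\fa)$ on a Noetherian local ring $(R,\m)$ consists of ideals $T_s\subseteq R$ indexed by the real numbers $s>0$, a $q^{-1}$-linear map $\phi\colon R\to R$, and an ideal $\fa\subseteq\m$, such that
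\begin{itemize}
\item[(F1)] $T_s\supseteq T_{s'}$ for $s\le s'$;
\item[(F2)] $\phi(T_{qs})=T_s$ for all $s>0$;
\item[(F3)] $T_{s+1}=\fa T_s$ for all $s\ge d$.
\end{itemize}
For an ideal $I\supseteq\m^N$, its \emph{threshold} with respect to $I$ is
\[
c^I(T_\bullet):=\inf\{s>0\mid T_s\subseteq I\}.
\]
\end{defn}

Since $T_{d+N}=\fa^NT_d\subseteq I$, we have $0\le c^I(T_\bullet)\le d+N$.

\begin{prop}\label{examples}
Let $(R,\m)$ be a Noetherian local ring of dimension at most $d$, let $\phi$ be a $q^{-1}$-linear map on $R$, and let $\ft$ be an ideal with $\phi(\ft)=\ft$.
For an ideal $\fa\subseteq\m$, put
\[
T_s:=\bigcup_{n\ge0}\phi^n(\fa^{\up{sq^n}}\ft).
\]
Then $(T_\bullet,\phi,\fa)$ is a $(q,d)$-filtration.
In particular, if $(R,\D)$ is a pair with $\dim R\le d$ and $(q-1)(K_X+\D)$ Cartier, then the ideals $\tau(R,\D,\fa^s)$ form a $(q,d)$-filtration.
\end{prop}

\begin{proof}
By \eqref{projection},
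\[
\phi^n(\fa^{\up{sq^n}}\ft)=\phi^{n+1}\bigl((\fa^{\up{sq^n}})^{[q]}\ft\bigr)\subseteq\phi^{n+1}(\fa^{\up{sq^{n+1}}}\ft).
\]
So the union is increasing, and $T_s=\phi^n(\fa^{\up{sq^n}}\ft)$ for all $n\gg0$.
This gives (F1) and (F2).
For $s\ge d$ and $n\gg0$, Lemma \ref{Skoda} and \eqref{projection} give
\[
T_{s+1}=\phi^n(\fa^{\up{sq^n}+q^n}\ft)=\phi^n(\fa^{[q^n]}\fa^{\up{sq^n}}\ft)=\fa T_s.
\]
For the last assertion, take $\phi=\phi_\D$ and $\ft=\tau(R,\D)$, and use Proposition \ref{formula}.
\end{proof}

Let $t>0$ be a rational number.
If $k\ge1$ is sufficiently large and divisible, then
\begin{equation}\label{constants}
Q:=q^k,\qquad r:=Qt,\qquad h:=(Q-1)r
\end{equation}
satisfy $r\ge d+1$ and $h\in\Z$.
Whenever a rational number $t$ is given, we fix such a $k$; the choice involves only $t$, $q$ and $d$.
For a $(q,d)$-filtration $(T_\bullet,\phi,\fa)$ and an ideal $J$, we then put
\[
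\Psi(J):=\phi^k(\fa^hJ).
\]

\begin{lem}\label{rescale}
For every real number $0<\epsilon\le1$, we have
\[
\Psi(T_{r-\epsilon})=T_{r-\epsilon/Q}\qquad\textup{and}\qquad\phi^k(T_{r-\epsilon})=T_{t-\epsilon/Q}.
\]
\end{lem}

\begin{proof}
Since $r-\epsilon\ge d$, (F3) gives $\fa^hT_{r-\epsilon}=T_{r+h-\epsilon}=T_{Qr-\epsilon}$.
Both formulas now follow from $\phi^k(T_s)=T_{s/Q}$, which holds by (F2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rationality of jumps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(T_\bullet,\phi,\fa)$ is a $(q,d)$-filtration on a Noetherian local ring $R$.
A real number $t>0$ is a \emph{jump} if $T_x\ne T_y$ whenever $0<x<t<y$, or equivalently, if $T_\bullet$ is not constant on any neighborhood of $t$.
We show that jumps are rational.
The first step is Gabber's argument (\cite[Lemma 13.1]{Gab}), in the form given by Blickle (\cite[Proposition 2.13]{Bli}).

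\begin{lem}\label{left}
If $t>0$ is rational, then $T_\bullet$ is constant on $(t-\delta,t)$ for some $\delta>0$.
\end{lem}

\begin{proof}
We use the notation \eqref{constants}.
The ideals $M_n:=T_{r-Q^{-n}}$, $n\ge0$, form a descending chain.
By Lemma \ref{rescale}, $\Psi(M_n)=M_{n+1}$ and $\phi^k(M_n)=T_{t-Q^{-n-1}}$.
So it suffices to show that the chain stabilizes.

For $f\in R$ and an ideal $J$, we have $f\Psi(J)=\Psi(f^QJ)\subseteq\Psi(fJ)$.
Hence $fM_n\subseteq M_{n+1}$ implies $fM_{n+1}\subseteq M_{n+2}$.
The annihilators of the modules $M_n/M_{n+1}$ therefore increase with $n$, and they equal a fixed ideal $\fc$ for all $n\ge n_0$, say.
We must show that $\fc=R$.

Put $M:=M_{n_0}$.
For $f\in\fc$ we have
\[
f^2M\subseteq f\Psi(M)=\Psi(f^QM)\subseteq\Psi(f^2M).
\]
By iteration, $f^2M\subseteq\Psi^j(f^2M)\subseteq M_{n_0+j}$ for all $j$.
So a power of $\fc$ annihilates $L:=M/\bigcap_nM_n$.
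Suppose that $\fc\ne R$, and let $\fp$ be a minimal prime of $\fc$.
Then $L_\fp$ has finite length.
But $(M_n/M_{n+1})_\fp\ne0$ for every $n\ge n_0$, a contradiction.
\end{proof}

The second step is the argument of \cite[Proposition 3.3]{KLZ}.

\begin{prop}\label{rational}
Every jump of a $(q,d)$-filtration is rational.
\end{prop}

\begin{proof}
The set $B$ of jumps is closed in $\R_{>0}$.
Since $R$ is Noetherian, $T_\bullet$ is constant on some interval $(t,t+\delta)$ for each $t>0$.
So $B$ does not accumulate at any $t>0$ from the right.
By Lemma \ref{left}, it does not accumulate at a positive rational number from either side.
Hence the set
\[
C:=(B\cap[d,d+1])\setminus\Q
\]
is compact.

By (F2), $x\in B$ implies $qx\in B$.
By (F3), $x\in B$ and $x>d+1$ imply $x-1\in B$.
Thus an irrational jump would produce a point of $C$, and it suffices to show that $C$ is empty.
The same two rules show that
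\[
\theta(x):=d+qx-\lfloor qx\rfloor
\]
maps $C$ to itself.
On $C$ this map is continuous and finite-to-one.
Its orbits are infinite, because $\theta^n(x)\equiv q^nx \pmod{\Z}$ and $x$ is irrational.

Suppose that $C\ne\emptyset$.
By compactness and Zorn's lemma, there is a minimal non-empty closed subset $Y\subseteq C$ with $\theta(Y)\subseteq Y$.
As $Y$ is infinite and compact, its set of accumulation points $Y'\subseteq Y$ is non-empty and closed.
Moreover $\theta(Y')\subseteq Y'$, since $\theta$ is continuous and finite-to-one.
So $Y'=Y$ by minimality.
But then $B$ accumulates at $\min Y$ from the right, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Main Theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove the ascending chain condition for thresholds of $(q,d)$-filtrations, and then specialize to test ideals.

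\begin{thm}\label{ACC}
Fix $N\ge1$.
For each $i\in\N$, let $(R_i,\m_i)$ be a Noetherian local ring with $\emb(R_i)\le d$, let $(T_{i,\bullet},\phi_i,\fa_i)$ be a $(q,d)$-filtration on $R_i$, and let $I_i\supseteq\m_i^N$ be an ideal.
Then the sequence $c_i:=c^{I_i}(T_{i,\bullet})$ is not strictly increasing.
\end{thm}

\begin{proof}
Suppose that it is.
Since $0\le c_i\le d+N$, it has a limit $t>0$.
Let $R_\#$ be the cataproduct of the $R_i$.
If $(x_i)$ and $(y_i)$ are real sequences with $0<x_i<c_i<y_i$ for all large $i$, then
\begin{equation}\label{separate}
[T_{i,x_i}]\ne[T_{i,y_i}].
\end{equation}
Indeed, the right side is contained in $[I_i]$, and the left side is not, by Lemma \ref{cata} (4).

\smallskip
\noindent{\bf Step 1.} \emph{The limit $t$ is rational.}

By Lemma \ref{cata} (1)--(3), the ideals $[T_{i,s}]$, the map $\phi_\#$ and the ideal $\fa_\#:=[\fa_i]$ form a $(q,d)$-filtration on $R_\#$.
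Applying \eqref{separate} to constant sequences $0<x<t<y$ shows that $t$ is a jump of this filtration.
So $t\in\Q$ by Proposition \ref{rational}.

\smallskip
\noindent{\bf Step 2.} \emph{The ring $R_\#$ contains an infinite strictly ascending chain of ideals.}

Choose $k$, $Q$, $r$ and $h$ for $t$ as in \eqref{constants}, and put $\epsilon_i:=\frac32(t-c_i)$.
The $\epsilon_i$ are positive and tend to zero.
Since $Q\ge2$,
\begin{equation}\label{between}
t-\epsilon_i<c_i<t-\epsilon_i/Q.
\end{equation}
For each fixed $n\ge0$ we have $Q^n\epsilon_i\le1$ for all large $i$, so we may define
\[
J_n:=[T_{i,\,r-Q^n\epsilon_i}]\subseteq R_\#.
\]
By (F1), $J_0\subseteq J_1\subseteq J_2\subseteq\cdots$.
Apply Lemma \ref{rescale} in each $R_i$, and pass to $R_\#$ by Lemma \ref{cata} (2) and (3).
With $\Psi(J)=\phi_\#^k(\fa_\#^hJ)$, we obtain
\[
\Psi(J_{n+1})=J_n\quad(n\ge0),\qquad
\phi_\#^k(J_1)=[T_{i,\,t-\epsilon_i}],\qquad
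\phi_\#^k(J_0)=[T_{i,\,t-\epsilon_i/Q}].
\]
The last two ideals are different by \eqref{separate} and \eqref{between}, so $J_0\ne J_1$.
If $J_n=J_{n+1}$ for some $n\ge1$, then applying $\Psi$ gives $J_{n-1}=J_n$.
By induction, $J_n\subsetneq J_{n+1}$ for every $n$.

This contradicts the fact that $R_\#$ is Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro uniform} and of the Main Theorem]
Let $(R,\D)$, $\fa$ and $I$ be as in Theorem \ref{intro uniform}.
Since $\dim R\le\emb(R)\le d$, Proposition \ref{examples} shows that $T_s:=\tau(R,\D,\fa^s)$ is a $(q,d)$-filtration.
Its threshold $c^I(T_\bullet)$ is $\fjn^I(R,\D;\fa)$.
So Theorem \ref{intro uniform} follows from Theorem \ref{ACC}.

In the Main Theorem, the index of $K_X+\D$ is prime to $p$, so it divides $p^e-1$ for some $e\ge1$.
Apply Theorem \ref{intro uniform} with this $e$, any positive $d\ge\emb(R)$, and any $N$ with $\m^N\subseteq I$.
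\end{proof}

Taking $\D=0$, $I=\m$ and $e=N=1$ in Theorem \ref{intro uniform} gives the conjecture of Blickle, Musta\c{t}\u{a} and Smith, in the form proved by Sato.

\begin{cor}[\textup{\cite[Theorem 1.2]{Sat1}}]
The $F$-pure thresholds of proper ideals in $d$-dimensional $F$-finite regular local rings of characteristic $p$ satisfy the ascending chain condition.
\end{cor}

Theorem \ref{ACC} also applies to pairs which are only sharply $F$-pure.
Recall that $(R,\D,\fa^s)$ is \emph{sharply $F$-pure} if $\psi(F^j_*\fa^{\up{s(p^j-1)}})=R$ for some $j\ge1$ and some $\psi\in\Hom_R(F^j_*R(\up{(p^j-1)\D}),R)$.
The pair $(R,\D)$ is sharply $F$-pure if this holds for $s=0$, and then $\fpt(R,\D;\fa)$ is defined as the supremum of the $s\ge0$ for which it holds.

\begin{cor}[\textup{\cite[Main Theorem]{Sat2}}]\label{sharp}
Let $(R,\D)$ range over the sharply $F$-pure pairs with $\emb(R)\le d$ and $(q-1)(K_X+\D)$ Cartier, and let $\fa$ range over the proper ideals of $R$.
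Then the numbers $\fpt(R,\D;\fa)$ satisfy the ascending chain condition.
\end{cor}

\begin{proof}
If the condition defining sharp $F$-purity holds for $j$, then it holds for all multiples of $j$, by iterating $\psi$.
For $j=en$, the module of all such $\psi$ is generated over $F^{en}_*R$ by $\phi_\D^n$ (\cite[Theorem 3.11]{Sch}).
So $(R,\D,\fa^s)$ is sharply $F$-pure if and only if $\phi_\D^n(\fa^{\up{s(q^n-1)}})=R$ for some $n\ge1$, and in that case the equality holds for infinitely many $n$.

In particular $\phi_\D(R)=R$.
By Proposition \ref{examples} with $\ft=R$, the ideals $T_s:=\bigcup_n\phi_\D^n(\fa^{\up{sq^n}})$ form a $(q,d)$-filtration.
If $T_s=R$, then $(R,\D,\fa^s)$ is sharply $F$-pure.
Conversely, if $(R,\D,\fa^s)$ is sharply $F$-pure and $0<s'<s$, then $T_{s'}=R$, because $s'q^n\le s(q^n-1)$ for $n\gg0$.
Hence $\fpt(R,\D;\fa)=c^{\m}(T_\bullet)$, and Theorem \ref{ACC} applies.
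\end{proof}

\begin{rem}
Neither $e$ nor $N$ can be allowed to vary in Theorem \ref{intro uniform}.
Take $R=\mathbb{F}_p[[x]]$, $\D=b\cdot\mathrm{div}(x)$ with $0\le b\le N$, $\fa=(x^j)$ and $I=(x^N)$.
Then $\fjn^I(R,\D;\fa)=(N-b)/j$.
These numbers include the strictly increasing sequences $1-1/(p^e-1)$ and $N/(N+1)$.
\end{rem}

\end{document}
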